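\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Co}{Corollary}
\newtheorem{Def}{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{center}
{\bf\Large The Short Range Amplitude via Egorov's Theorem}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a theorem of Alexandrova: at an energy where the
resolvent is polynomially bounded, the semi-classical scattering amplitude of a
short range potential quantizes the scattering relation near every non-trapped
ray. The proof uses the pseudodifferential calculus and textbook stationary
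scattering theory. It needs no parametrix, no phase function and no composition
theorem for Fourier integral operators. It gives order $0$ for the scattering
matrix, and it also covers the forward direction.
\end{abstract}

\noindent
{\bf Keywords and phrases:} Scattering matrix, short range potential, Egorov's
theorem, interaction picture, semi-classical Fourier integral operators.

\section{Introduction and Statement of Results}

This note concerns the scattering amplitude of a semi-classical Schr\"odinger
operator with a short range potential. Alexandrova \cite{Al2} showed that near a
non-trapped ray the amplitude is a semi-classical Fourier integral operator,
whose canonical relation is given by classical scattering. We reprove this by
propagating observables. We show that the scattering matrix intertwines
pseudodifferential operators on the sphere, and we read off the theorem from the
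intertwining relations.

\subsection{A Survey of Earlier Results}

We first fix the setting. Let $n\geq2$, $P_0=-\frac12h^2\Delta$ and $P=P_0+V$,
where $V\in C^\infty(\R^n;\R)$ satisfies, for some $\rho>1$ and all $\beta$,
\begin{equation}\label{potential}
|\partial^\beta V(x)|\leq C_\beta\langle x\rangle^{-\rho-|\beta|}.
\end{equation}
Fix $\lambda>0$, and write $k=\sqrt{2\lambda}$ and $\Sp=\Sp^{n-1}$. Given
$\omega\in\Sp$ and $z\in\omega^\perp$, let $\gamma_\infty(\cdot\,;z,k\omega)=(q,p)$
be the solution of $\dot q=p$, $\dot p=-\nabla V(q)$ with
\[
q(t)-z-tk\omega\to0,\qquad p(t)\to k\omega\qquad(t\to-\infty).
\]
It is \emph{non-trapped} if $|q(t)|\to\infty$ as $t\to+\infty$. In that case
$q(t)-x_\infty-tk\theta\to0$ as $t\to+\infty$, for some $\theta\in\Sp$ and
$x_\infty\in\R^n$. We call $z_+$ the component of $x_\infty$ orthogonal to
$\theta$. These classical facts are reviewed in Section \ref{sgeom}.

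When $z\mapsto\theta$ is non-degenerate, the amplitude has an asymptotic
expansion indexed by the rays from $\omega$ to $\theta$. Results of this type
are due to Vainberg \cite{V}, Guillemin \cite{G}, Yajima \cite{Yaj}, Robert and
Tamura \cite{RT}, and Michel \cite{M}. Alexandrova removed the non-degeneracy
assumption by describing the amplitude as a Fourier integral operator, for
compactly supported perturbations in \cite{Al1} and under \eqref{potential} in
\cite{Al2}. The latter proof combines the Isozaki--Kitada parametrices
\cite{IK}, the microlocal resolvent estimates of \cite{RT}, the Fourier integral
structure of the cut-off resolvent, and an Egorov theorem between manifolds of
different dimensions. Alexandrova, Bony and Ramond \cite[Theorem 2.5]{ABR}
obtained the optimal order. They also start from the Isozaki--Kitada
representation, and then compose Fourier integral operators.

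Two other approaches apply at non-trapping energies. Hassell and Wunsch
\cite{HW} construct the resolvent on asymptotically conic manifolds as a
Legendrian distribution, and deduce the structure of the scattering matrix from
it. Ingremeau \cite{In} computes the action of the scattering matrix on Gaussian
states when $V$ has compact support. For the scattering \emph{operator}, in which
the energy is not fixed, Gaussian states had been treated earlier; see Robert
\cite{R}. As Ingremeau remarks, it does not seem easy to pass from such results to a
fixed energy.

The work closest to ours in method is that of Ito and Nakamura \cite{IN1,IN2}.
In \cite{IN2} they study the singularities of the scattering matrix on
asymptotically conic manifolds, for fixed $h$. They solve a Heisenberg equation
in the interaction picture with a time-dependent spatial cut-off, and then apply
a converse of Egorov's theorem. Our Sections \ref{sop} and \ref{siter} are
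semi-classical versions of these two ideas. Time-dependent cut-offs of the
potential are also standard in scattering theory; see \cite{DG}. What we add is
the passage to a fixed energy in Section \ref{sfix}. The resolvent bound implies
that the scattering matrix hardly varies over an energy window of length $h^M$,
$M\gg1$, and averaging over such a window preserves $\cO(h^\infty)$ errors. For
this reason we never need the microlocal structure of the resolvent.

\subsection{Statement of Main Theorem}

Put $U(t)=e^{-itP/h}$, $U_0(t)=e^{-itP_0/h}$, and
\[
W(t)=U(-t)U_0(t),\qquad W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}W(t),\qquad
S=W_+^*W_-.
\]
The formula
\[
(\cF u)(E,\omega)=(F_0(E)u)(\omega)=(2\pi h)^{-\frac n2}(2E)^{\frac{n-2}4}
\int e^{-\frac ih\sqrt{2E}\,\omega\cdot x}u(x)\,dx
\]
defines a unitary map $\cF:L^2(\R^n)\to L^2((0,\infty)\times\Sp)$. The operator
$\cF S\cF^{-1}$ acts at each energy $E$ by a unitary operator $S(E)$ on
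$L^2(\Sp)$, the scattering matrix. The scattering amplitude is
\begin{equation}\label{amp}
A(\lambda,h)=c_{n,\lambda}\,h^{\frac{n-1}2}\,(I-S(\lambda)),
\end{equation}
where the constant $c_{n,\lambda}$ is independent of $h$. We write
$R(E)=(P-E-i0)^{-1}$ and $R_0(E)=(P_0-E-i0)^{-1}$. The space
$L^2_\mu$ has the norm $\|u\|_\mu=\|\langle x\rangle^\mu u\|_{L^2}$, and
$\|\cdot\|_{\mu,\nu}$ is the operator norm from $L^2_\mu$ to $L^2_\nu$.

We label the ray $\gamma_\infty(\cdot\,;z,k\omega)$ by the covector
$(\omega,-kz)\in T^*\Sp$. Let $\cU\subset T^*\Sp$ be the set of labels of
non-trapped rays. It is open, and on it we define
\[
\kappa(\omega,-kz)=(\theta,-kz_+).
\]
For $m=(\omega,\zeta)\in T^*\Sp$ let $m'=(\omega,-\zeta)$. For $U\subset\cU$ set
\[
SR_U(\lambda)=\{(\kappa(m),m'):m\in U\},\qquad
\Omega_U=T^*\Sp\times\{m':m\in U\}.
\]
Thus $SR_U(\lambda)$ is the scattering relation over $U$. The classes
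$\mathcal I_h^r$ are defined by iterated regularity, as in \cite{Al2}; see
Definition \ref{dfio}.

\medskip
\noindent
{\bf Main Theorem.}
{\it Assume \eqref{potential}, and assume that for some $\alpha>\frac12$ and
$s\in\R$,
\begin{equation}\label{resest}
\|R(\lambda)\|_{\alpha,-\alpha}=\cO(h^s).
\end{equation}
Then, for every open set $U\subset\cU$,
\[
S(\lambda)\in\mathcal I_h^0\big(\Sp\times\Sp,SR_U(\lambda)\big)
\quad\text{microlocally in }\Omega_U.
\]
Microlocally in the part of $\Omega_U$ that lies away from the diagonal of
$\Sp\times\Sp$,
\[
A(\lambda,h)\in\mathcal I_h^{-\frac{n-1}2}\big(\Sp\times\Sp,SR_U(\lambda)\big)
\subset\mathcal I_h^{\frac n2+2}\big(\Sp\times\Sp,SR_U(\lambda)\big).
\]}

Taking for $U$ a small neighborhood of a given non-trapped ray, we obtain the
Main Theorem of \cite{Al2}, without its assumption that $P-\lambda$ be of
principal type. The orders agree with those of \cite{ABR}. The conclusion has to
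be microlocal, since rays outside $\bar U$ also contribute to the kernel. The
proof in \cite{Al2} likewise uses test operators supported near a point of
$SR_U(\lambda)$, and \cite{ABR} makes this localization explicit. Our
normalization of covectors is that of \cite{ABR}. Reversing the sign of $t$ in
the definition of $W_\pm$, as is printed in \cite{Al2}, only replaces
$S(\lambda)$ by its adjoint and the relation by its inverse.

Throughout, $h$ is small, $K_T$ is the Schwartz kernel of $T$, and $\Op$ is the
Weyl quantization on $\R^n$. Unless we say otherwise, operators are estimated in
the $L^2$ operator norm. A quantity is \emph{polynomially bounded} if it is
$\cO(h^{-L})$ for some $L$.

Section \ref{sprel} recalls the stationary formula for $S(E)$ and proves two
lemmas. Section \ref{sgeom} treats the classical flow. The Main Theorem is
proved in Section \ref{pmain} and applied in Section \ref{sappl}. The standard
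facts from the pseudodifferential calculus that we use are listed in Appendix
\ref{scanal}.

\section{Preliminaries}\label{sprel}

\subsection{Representation of the Scattering Matrix}

We use the following results of stationary scattering theory; see \cite{Ag} and
\cite[Chapters 1 and 6]{Yaf}. They concern a fixed $h$ and contain no
semi-classical information. Let $\frac12<\mu\leq\frac\rho2$.

\begin{itemize}
\item[(S1)] For every $E>0$, the operators $R(E)$ and $R_0(E)$ are bounded from
$L^2_\mu$ to $L^2_{-\mu}$, and $R=R_0-R_0VR=R_0-RVR_0$.
\item[(S2)] For $h=1$, the bounded operators
\[
Q_0(E)=\langle x\rangle^{-\mu}R_0(E)\langle x\rangle^{-\mu},\qquad
Z(E)=F_0(E)\langle x\rangle^{-\mu}
\]
are locally H\"older continuous in $E>0$, in norm, with some exponent
$\delta\in(0,1)$.
\item[(S3)] For every $E>0$,
\[
S(E)=I-2\pi i\,F_0(E)\big(V-VR(E)V\big)F_0(E)^*.
\]
\end{itemize}

The dilation $x=hy$ reduces $P_0$ and $F_0(E)$ to the case $h=1$, and
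$\langle hy\rangle^{-\mu}\leq h^{-\mu}\langle y\rangle^{-\mu}$. Hence, for $E$
near $\lambda$,
\begin{equation}\label{free}
\text{the norms and H\"older constants of $Q_0$ and $Z$ are }\cO(h^{-2\mu}).
\end{equation}

\subsection{Two Preparatory Lemmas}

The first lemma is the only place where \eqref{resest} is used. It is the usual
proof of the continuity of $S(E)$, with the powers of $h$ recorded.

\begin{Lem}\label{holder}
Under \eqref{resest} there are $L>0$ and $\delta\in(0,1)$ such that
\[
\|S(E)-S(\lambda)\|\leq h^{-L}|E-\lambda|^\delta\qquad\text{for }
|E-\lambda|\leq h^L.
\]
\end{Lem}

\begin{proof}
We first find $\mu\in(\frac12,\frac\rho2]$ such that $\|R(\lambda)\|_{\mu,-\mu}$
is polynomially bounded. If $\alpha\leq\frac\rho2$, take $\mu=\alpha$. Otherwise
take any $\mu\in(\frac12,\frac\rho2)$. For $0<\epsilon<1$ we then have
\[
\langle x\rangle^{\mu-\rho}\leq\epsilon\langle x\rangle^{-\mu}
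+\epsilon^{-\frac{\alpha-\mu}{\rho-2\mu}}\langle x\rangle^{-\alpha}.
\]
If $f\in L^2_\mu$ and $u=R(\lambda)f$, then $u=R_0(\lambda)(f-Vu)$, so
$\|u\|_{-\mu}\leq Ch^{-2\mu}(\|f\|_\mu+\|u\|_{\mu-\rho})$ by \eqref{free}.
Choosing for $\epsilon$ a small multiple of $h^{2\mu}$ and absorbing, we get, for
some $L_0$,
\begin{equation}\label{absorb}
\|R(\lambda)f\|_{-\mu}\leq h^{-L_0}\big(\|f\|_\mu+\|R(\lambda)f\|_{-\alpha}\big).
\end{equation}
By \eqref{resest} and \eqref{absorb}, $\|R(\lambda)\|_{\alpha,-\mu}$ is
polynomially bounded. Since $P$ is self-adjoint and real, $R(\lambda)$ is its own
transpose, so this norm equals $\|R(\lambda)\|_{\mu,-\alpha}$. A second use of
\eqref{absorb} now bounds $\|R(\lambda)\|_{\mu,-\mu}$.

Let $Y$ be the bounded function $\langle x\rangle^{2\mu}V$, and let
$X(E)=I-Y\langle x\rangle^{-\mu}R(E)\langle x\rangle^{-\mu}$. Then $X(\lambda)$
is polynomially bounded. By (S1) and (S3),
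\[
X(E)=(I+YQ_0(E))^{-1},\qquad S(E)=I-2\pi i\,Z(E)X(E)YZ(E)^*.
\]
The first identity gives
\[
X(E)-X(\lambda)=X(E)\cdot Y\big(Q_0(\lambda)-Q_0(E)\big)X(\lambda).
\]
By \eqref{free}, the factor after the dot has norm at most
$h^{-L_1}|E-\lambda|^\delta$ for some $L_1$. This is less than $\frac12$ if
$|E-\lambda|\leq h^L$ and $L$ is large. For such $E$ it follows that
$\|X(E)\|\leq2\|X(\lambda)\|$, and then that
$\|X(E)-X(\lambda)\|\leq2\|X(\lambda)\|h^{-L_1}|E-\lambda|^\delta$. We insert
this and \eqref{free} in the formula for $S(E)$, and increase $L$.
\end{proof}

The second lemma concerns the potential in the interaction picture,
\[
V_t=U_0(-t)VU_0(t)=\Op(v_t),\qquad v_t(x,\xi)=V(x+t\xi).
\]
It says that away from $\xi=0$ this is a symbol which is integrable in time.

\begin{Lem}\label{split}
Let $\Gamma\subset T^*\R^n$ be a compact subset of $\{\xi\neq0\}$. Let
$\chi\in C_c^\infty(\R^n)$ and $\varphi\in C_c^\infty(\R^n\setminus0)$ equal $1$
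near the projections of $\Gamma$ to the $x$ and $\xi$ spaces, and put
$J=\varphi(hD)\chi(x)$. There are $t_0\geq1$ and real symbols $\tilde v_t$,
$|t|\geq t_0$, such that $\tilde v_t=v_t$ near $\Gamma$ and
\[
\sup_{T^*\R^n}|\partial^\beta\tilde v_t|\leq C_\beta|t|^{-\rho}
\ \text{ for all }\beta,\qquad
(V_t-\Op(\tilde v_t))J=\cO\big((h/|t|)^\infty\big).
\]
\end{Lem}

\begin{proof}
Choose $c>0$ and $t_0\geq1$ with $|\xi|\geq3c$ on $\supp\varphi$ and
$|x|\leq ct_0$ on $\supp\chi$. Take a real $\psi\in C_c^\infty(\{|x|<c\})$ equal
to $1$ near $0$. Let $\psi_t(x)=\psi(x/t)$ and
\[
\tilde v_t(x,\xi)=\big((1-\psi_t)V\big)(x+t\xi).
\]
On $\supp\chi\times\supp\varphi$ we have $|x+t\xi|\geq2c|t|$, so
$\tilde v_t=v_t$ there. By \eqref{potential}, the derivatives of order $j$ of
$(1-\psi_t)V$ are $\cO(|t|^{-\rho-j})$. Each $\xi$-derivative of $\tilde v_t$
brings one factor $t$, so the symbol bounds follow.

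Finally, $(V_t-\Op(\tilde v_t))J=U_0(-t)V\psi_tU_0(t)J$, and $\psi_tU_0(t)J$ has
the kernel
\[
(2\pi h)^{-n}\psi_t(x)\chi(y)\int
e^{\frac{it}h\left(\frac{x-y}t\cdot\xi-\frac12|\xi|^2\right)}\varphi(\xi)\,d\xi.
\]
On the support, $|(x-y)/t-\xi|\geq c$. Integration by parts shows that the kernel
is $\cO((h/|t|)^\infty)$. Its support has volume $\cO(|t|^n)$, so the same bound
holds for its Hilbert--Schmidt norm.
\end{proof}

\section{Scattering Geometry}\label{sgeom}

A curve $(q,p)$ solves $\dot q=p$, $\dot p=-\nabla V(q)$ if and only if
$y(t)=(q(t)-tp(t),p(t))$ solves
\begin{equation}\label{ode}
\dot y=H_{v_t}(y),\qquad
H_{v_t}=\partial_\xi v_t\cdot\partial_x-\partial_xv_t\cdot\partial_\xi.
\end{equation}
Solutions exist for all finite times. By Lemma \ref{split}, the field $H_{v_t}$
and all its derivatives in $y$ are $\cO(\langle t\rangle^{-\rho})$, locally
uniformly in $\{\xi\neq0\}$. The standard proofs of existence, uniqueness and
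smooth dependence on the data, by Picard iteration and Gronwall's inequality, use
only the integrability of such bounds in $t$. They therefore apply up to
$t=\pm\infty$, for solutions with limits in $\{\xi\neq0\}$.

Thus each point of $\{\xi\neq0\}$ is the limit $y(-\infty)$ of a unique solution.
Let $\cD$ be the set of points for which $y(+\infty)$ also exists and lies in
$\{\xi\neq0\}$. Then $\cD$ is open, and the maps
\[
\Phi_t:\cD\to T^*\R^n,\qquad y(-\infty)\mapsto y(t),
\]
depend continuously on $t\in[-\infty,\infty]$ in the $C^\infty$ topology. They
are injective by uniqueness, and symplectic because \eqref{ode} is Hamiltonian.
In particular their Jacobians equal $1$, so the derivatives of their inverses are
bounded, uniformly in $t$, on the images of a compact set.

On $\{\xi\neq0\}$ we introduce coordinates $(E,\tau,m)$, with
$m=(\omega,\zeta)\in T^*\Sp$, by
\begin{equation}\label{polar}
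\xi=\sqrt{2E}\,\omega,\qquad x=z-\tau\xi\quad(z\perp\omega),\qquad
\zeta=-\sqrt{2E}\,z.
\end{equation}
Since $-x\cdot d\xi=\tau\,dE+\zeta\cdot d\omega$, these are the canonical
coordinates induced by polar coordinates in $\xi$.

\begin{Lem}\label{geom}
The set $\cU$ is open, $\kappa$ is a symplectic diffeomorphism onto its image,
and $\cD\cap\{E=\lambda\}=\{(\lambda,\tau,m):\tau\in\R,\ m\in\cU\}$. There is a
smooth function $\tau_0$ on $\cU$ such that
\begin{equation}\label{reduce}
\Phi_\infty(\lambda,\tau,m)=(\lambda,\tau+\tau_0(m),\kappa(m)).
\end{equation}
\end{Lem}

\begin{proof}
Suppose that $|q(t)|\geq c|t|$, $c>0$, for large $\pm t$. Then
$\dot p=\cO(|t|^{-\rho-1})$ and $\dot y=\cO(|t|^{-\rho})$. So $y$ has a limit
$(x_\pm,\xi_\pm)$, and $t(p-\xi_\pm)\to0$, whence $q-x_\pm-t\xi_\pm\to0$. The
lower bound on $|q|$ clearly holds if $y$ has a limit in $\{\xi\neq0\}$, or if
$q$ is asymptotic to a free motion with non-zero velocity. It also holds if the
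energy is $\lambda$ and $|q|\to\infty$, because then
\[
\tfrac12\tfrac{d^2}{dt^2}|q|^2=2\lambda-2V(q)-q\cdot\nabla V(q)\to2\lambda.
\]
Hence $\gamma_\infty(\cdot\,;z,k\omega)$ corresponds to the solution of
\eqref{ode} with $y(-\infty)=(z,k\omega)$, and it is non-trapped exactly when
$(z,k\omega)\in\cD$. In that case, by conservation of energy,
$\Phi_\infty(z,k\omega)=(x_\infty,k\theta)$. This is \eqref{reduce} for $\tau=0$.

Shifting the time along a trajectory shifts $\tau$ by the same amount at both
ends. This gives the description of $\cD\cap\{E=\lambda\}$ and \eqref{reduce} for
all $\tau$. The remaining assertions follow from the properties of $\cD$ and
$\Phi_\infty$, because the symplectic form restricted to $\{E=\lambda\}$ is the
pull-back of that of $T^*\Sp$.
\end{proof}

\section{Proof of Main Theorem}\label{pmain}

We prove an Egorov theorem for $S$, restrict it to the energy $\lambda$, and
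deduce iterated regularity.

\subsection{Egorov's Theorem for the Scattering Operator}\label{sop}

\begin{Prop}\label{egorovS}
Let $a_-\in C_c^\infty(\cD)$. There is a symbol
$a_+\sim a_-\circ\Phi_\infty^{-1}+ha_{+,1}+\cdots$, supported in
$\Phi_\infty(\supp a_-)$, such that
\[
S\Op(a_-)=\Op(a_+)S+\cO(h^\infty).
\]
\end{Prop}

\begin{proof}
Let $C_l$ be the bidifferential operators in the commutator expansion
\eqref{moyal}. We solve the transport equations
\begin{equation}\label{transport}
(\partial_t+H_{v_t})a_{j,t}=-\sum_{l=1}^jC_l(v_t,a_{j-l,t}),\qquad j\geq0,
\end{equation}
by setting $a_{0,t}=a_-\circ\Phi_t^{-1}$ and
\[
a_{j,t}\circ\Phi_t=-\sum_{l=1}^j\int_{-\infty}^t
C_l(v_r,a_{j-l,r})\circ\Phi_r\,dr,\qquad j\geq1.
\]
These symbols are supported in $\Phi_t(\supp a_-)$. For large $t_0$, the set
$\Gamma=\bigcup_{t_0\leq|t|\leq\infty}\Phi_t(\supp a_-)$ is a compact subset of
$\{\xi\neq0\}$. We apply Lemma \ref{split} to it, increasing $t_0$ if necessary.
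All derivatives of $v_t$ are then $\cO(\langle t\rangle^{-\rho})$ on
$\Phi_t(\supp a_-)$. By induction on $j$, the symbols $a_{j,t}$ are bounded in
$C_c^\infty$, and $\partial_ta_{j,t}=\cO(\langle t\rangle^{-\rho})$ in
$C_c^\infty$. So they have limits as $t\to\pm\infty$. We let $a_+$ be a Borel sum
of $\sum h^ja_{j,\infty}$.

Fix $N$ and put $b_t=\sum_{j<N}h^ja_{j,t}$. Define
\[
G(t)=\Op(b_t)\quad\text{for }|t|<t_0,\qquad
G(t)=J\Op(b_t)J^*\quad\text{for }|t|\geq t_0,
\]
and set $\tilde v_t=v_t$ for $|t|<t_0$. Since $\chi$ and $\varphi$ equal $1$ near
$\Gamma$, we have for $t\neq\pm t_0$
\begin{equation}\label{Gb}
G(t)=\Op(b_t)+\cO(h^\infty),\qquad
G'(t)=\Op(\partial_tb_t)+\cO(h^\infty\langle t\rangle^{-\rho}).
\end{equation}
Lemma \ref{split} and its adjoint give
$[V_t-\Op(\tilde v_t),G(t)]=\cO(h^\infty\langle t\rangle^{-\rho})$. Moreover,
$\langle t\rangle^\rho\tilde v_t$ is bounded on $T^*\R^n$ with all its
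derivatives, uniformly in $t$. Therefore
\begin{equation}\label{heis}
\begin{aligned}
G'+\tfrac ih[V_t,G]
&=\Op(\partial_tb_t)+\tfrac ih[\Op(\tilde v_t),\Op(b_t)]
+\cO(h^\infty\langle t\rangle^{-\rho})\\
&=\cO(h^N\langle t\rangle^{-\rho}).
\end{aligned}
\end{equation}
The last step uses \eqref{moyal}, \eqref{transport}, and the equality
$\tilde v_t=v_t$ near $\supp b_t$.

For unit vectors $u,u'\in L^2(\R^n)$, consider
\[
g(t)=\big\langle G(t)W(t)^*W_-u,\ W(t)^*W_+u'\big\rangle.
\]
We have $W'(t)=\frac ihW(t)V_t$ in the strong sense. So \eqref{heis} gives
$g'(t)=\cO(h^N\langle t\rangle^{-\rho})$, which is integrable. By \eqref{Gb}, the
jumps of $g$ at $\pm t_0$ are $\cO(h^\infty)$. As $t\to\pm\infty$, we have
$W(t)^*W_\pm\to I$ strongly, $W(t)^*\to W_\pm^*$ weakly, and
$G(t)\to G(\pm\infty)$ in norm. Hence
\[
\langle G(+\infty)Su,u'\rangle-\langle SG(-\infty)u,u'\rangle
=g(+\infty)-g(-\infty)=\cO(h^N),
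\]
uniformly in $u$ and $u'$. Since $G(\pm\infty)=\Op(a_\pm)+\cO(h^N)$ and $N$ is
arbitrary, the proposition follows.
\end{proof}

\subsection{Restriction to a Fixed Energy}\label{sfix}

We write $\Psi^c(M)$ for the compactly microlocalized pseudodifferential
operators of order $0$ on $M$; see Appendix \ref{scanal}.

\begin{Prop}\label{egorovE}
Assume \eqref{resest}, and let $f\in C_c^\infty(\cU)$. There are
$B_-,B_+\in\Psi^c(\Sp)$, with principal symbols $f$ and $f\circ\kappa^{-1}$, such
that
\[
S(\lambda)B_-=B_+S(\lambda)+\cO(h^\infty).
\]
\end{Prop}

\begin{proof}
In the coordinates \eqref{polar}, let $a_-=\chi_1(E)\chi_2(\tau)f(m)$, where
$\chi_1,\chi_2\in C_c^\infty(\R)$, $\chi_1(\lambda)=1$ and $\int\chi_2=1$. If
$\chi_1$ is supported close enough to $\lambda$, then $a_-\in C_c^\infty(\cD)$.
Let $a_+$ be given by Proposition \ref{egorovS}.

The map $\cF$ is the semi-classical Fourier transform followed by the unitary
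change to polar coordinates. Hence
$\cF\Op(a_\pm)\cF^{-1}=G_\pm+\cO(h^\infty)$, where the $G_\pm$ are
pseudodifferential operators on $(0,\infty)\times\Sp$. Their principal symbols
are $a_-\circ\Phi_\infty^{-1}$ and $a_-$ respectively, written in the coordinates
\eqref{polar}. We may take each $G_\pm$ to be a finite sum of operators whose
kernels, in charts of $\Sp$, have the form
\[
(2\pi h)^{-n}\tilde\chi(E',\omega')\iint
e^{\frac ih((E-E')\tau+(\omega-\omega')\cdot\zeta)}
b(E,\tau,\omega,\zeta;h)\,d\tau\,d\zeta,
\]
with $b$ and $\tilde\chi$ compactly supported, as in \eqref{chart}.

Fixing $E$ and $E'$ in these kernels defines operators $G_\pm(E,E')$ on
$L^2(\Sp)$. They are $\cO(h^{-n-1})$, together with their first derivatives in
$(E,E')$. For $E=E'=\lambda$ the $\tau$-integral does not oscillate. So
\[
B_\pm=2\pi h\,G_\pm(\lambda,\lambda)
\]
belongs to $\Psi^c(\Sp)$, and its principal symbol is the integral over $\tau$ of
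that of $G_\pm$ at $E=\lambda$. This integral is $f$ for $B_-$, and by
\eqref{reduce} it is $f\circ\kappa^{-1}$ for $B_+$.

The operator $D=(\cF S\cF^{-1})G_--G_+(\cF S\cF^{-1})$ has the operator-valued
kernel
\[
D(E,E')=S(E)G_-(E,E')-G_+(E,E')S(E'),
\]
and $\|D\|=\cO(h^\infty)$ by Proposition \ref{egorovS}. Let
$I_\epsilon=[\lambda,\lambda+\epsilon]$. Testing $D$ on functions of the form
$1_{I_\epsilon}(E)u(\omega)$ gives
\[
\Big\|\epsilon^{-2}\iint_{I_\epsilon\times I_\epsilon}D(E,E')\,dE\,dE'\Big\|
\leq\epsilon^{-1}\|D\|.
\]
If $\epsilon\leq h^L$, Lemma \ref{holder} shows that this average differs from
$D(\lambda,\lambda)$ by $\cO(h^{-n-1-L}\epsilon^\delta)$. Taking $\epsilon=h^M$
with $M\geq L$, we obtain
\[
\|D(\lambda,\lambda)\|\leq h^{-M}\|D\|+Ch^{\delta M-n-1-L}.
\]
As $M$ is arbitrary, $S(\lambda)B_--B_+S(\lambda)=2\pi hD(\lambda,\lambda)$ is
$\cO(h^\infty)$.
\end{proof}

\subsection{Iterated Regularity}\label{siter}

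\begin{proof}[Proof of the Main Theorem]
We begin with a bound on kernels. If $T$ is bounded on $L^2(\Sp)$, then
$\|K_T\|_{H^{-n}}\leq C\|T\|$, because $(1-\Delta_\Sp)^{-n/2}$ is
Hilbert--Schmidt. Given $Q\in\Psi^c(\Sp\times\Sp)$, choose $\Pi\in\Psi^c(\Sp)$
such that $Q-Q(\Pi\otimes I)$ is negligible. Since
$\|(\Pi\otimes I)K_T\|_{L^2}=\|\Pi T\|_{HS}\leq\|\Pi\|_{HS}\|T\|$, we get
\begin{equation}\label{HS}
\|QK_T\|_{L^2}\leq Ch^{-\frac{n-1}2}\|T\|.
\end{equation}

Write $K=K_{S(\lambda)}$. For $f\in C_c^\infty(U)$ and $B_\pm$ as in Proposition
\ref{egorovE}, put $L_f=B_+\otimes I-I\otimes B_-^t$. Its principal symbol is
\[
\ell_f(m_1,m_2')=(f\circ\kappa^{-1})(m_1)-f(m_2),
\]
and $L_fK$ is the kernel of $B_+S(\lambda)-S(\lambda)B_-$. By \eqref{HS},
\begin{equation}\label{kill}
QL_fK=\cO_{L^2}(h^\infty)\qquad\text{for every }Q\in\Psi^c(\Sp\times\Sp).
\end{equation}

We claim that every $c\in C_c^\infty(\Omega_U)$ vanishing on $SR_U(\lambda)$ is a
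finite sum $\sum c_j\ell_{f_j}$ with $c_j\in C_c^\infty(\Omega_U)$. By a partition
of unity it is enough to work near one point $(m_1,m_2')\in\Omega_U$. If
$m_1\neq\kappa(m_2)$, choose $f$ with $f(m_2)=1$ and
$(f\circ\kappa^{-1})(m_1)=0$, and divide by $\ell_f$. If $m_1=\kappa(m_2)$,
choose $f_1,\dots,f_{2n-2}$ that form coordinates near $m_2$. Near the point, the
$\ell_{f_j}$ have independent differentials and their common zero set is
$SR_U(\lambda)$. Taylor's formula then proves the claim.

Now let $Q\in\Psi^c(\Sp\times\Sp)$ have $WF_h(Q)\subset\Omega_U$ and a principal
symbol vanishing on $SR_U(\lambda)$. Quantizing the decomposition of this symbol,
we write $Q=\sum Q_jL_{f_j}+h\tilde Q$, where $Q_j$ and $\tilde Q$ belong to
$\Psi^c(\Sp\times\Sp)$ and have wave front sets in $\Omega_U$. By \eqref{kill},
\begin{equation}\label{gain}
QK=h\tilde QK+\cO_{L^2}(h^\infty).
\end{equation}

Let $A_0,\dots,A_N$ be test operators as in Definition \ref{dfio}, with
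$\Lambda=SR_U(\lambda)$ and $\Omega=\Omega_U$. If $N\geq1$, then \eqref{gain}
applies to $Q=A_{N-1}A_N$, and the resulting $\tilde Q$ can take over the role of
$A_N$. After $N$ such steps we reach an operator $Q_N\in\Psi^c(\Sp\times\Sp)$ with
\[
A_0\cdots A_NK=h^NQ_NK+\cO_{L^2}(h^\infty)=\cO_{L^2}\big(h^{N-\frac{n-1}2}\big),
\]
by \eqref{HS}. Since $\dim(\Sp\times\Sp)=2n-2$, this is the assertion about
$S(\lambda)$.

If $WF_h(A_N)$ lies away from the diagonal of $\Sp\times\Sp$, then
$A_NK_I=\cO_{L^2}(h^\infty)$, because $K_I$ is supported on the diagonal. So
\eqref{amp} gives $A_0\cdots A_NK_{A(\lambda,h)}=\cO_{L^2}(h^N)$, which is the
assertion about the amplitude.
\end{proof}

\section{Applications}\label{sappl}

The two applications given in \cite{Al2} follow from known resolvent bounds.

\subsection{Non-Trapping Energies}

\begin{Co}
If $\lambda>0$ is a non-trapping energy, then
$S(\lambda)\in\mathcal I_h^0(\Sp\times\Sp,SR_{T^*\Sp}(\lambda))$.
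\end{Co}

\begin{proof}
At such an energy $\|R(\lambda)\|_{\alpha,-\alpha}=\cO(h^{-1})$ for
$\alpha>\frac12$, by \cite[Lemma 2.2]{RT}. We may take $U=\cU=T^*\Sp$, and then
$\Omega_U$ is all of $T^*(\Sp\times\Sp)$.
\end{proof}

\subsection{Trapping Energies}

Michel \cite[Proposition 4.1]{M} derives \eqref{resest} from analyticity of $V$
near infinity and the absence of resonances in a strip of polynomial width around
$\lambda$. Under his assumptions the Main Theorem therefore applies on the whole
set $\cU$ of non-trapped rays, which recovers \cite[Corollary 2]{Al2}.

\appendix
\section{Elements of Semi-Classical Analysis}\label{scanal}

The facts below are standard; see \cite[Chapters 4, 9 and 14]{Z} and
\cite[Appendix E]{DZ}.

Let $a$ and $b$ be functions on $T^*\R^n$ that are bounded with all their
derivatives. Then $\|\Op(a)\|$ is bounded by a $C^j$ norm of $a$, uniformly in
$h$. If the supports of $a$ and $b$ are a fixed positive distance apart, then
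$\Op(a)\Op(b)=\cO(h^\infty)$. In general,
\begin{equation}\label{moyal}
\tfrac ih[\Op(b),\Op(a)]=\sum_{l<N}h^l\Op(C_l(b,a))+\cO(h^N),
\end{equation}
where the $C_l$ are bidifferential operators with constant coefficients and
$C_0(b,a)=H_ba$. In both remainder estimates, the constants are bounded by the
product of a $C^j$ norm of $a$ and one of $b$, with $j$ depending on the order of
the remainder. We have exactly $U_0(-t)\Op(a)U_0(t)=\Op(a(x+t\xi,\xi))$. The
semi-classical Fourier transform conjugates $\Op(a)$ to $a^w(-hD_\xi,\xi)$.

On a manifold $M$ of dimension $d$, consider finite sums of operators whose
kernels in charts are
\begin{equation}\label{chart}
(2\pi h)^{-d}\tilde\chi(y)\int e^{\frac ih(x-y)\cdot\xi}b(x,\xi;h)\,d\xi.
\end{equation}
Here $b\sim\sum h^jb_j$ is supported in a fixed compact set, and
$\tilde\chi\in C_c^\infty$ equals $1$ near the base projection of that set. If
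$a$ has a fixed compact support and an expansion in $h$, then $\Op(a)$ is such a
sum up to $\cO(h^\infty)$. Up to the same error, these sums are invariant under
changes of coordinates, and their principal symbols are functions on $T^*M$.

For compact $M$, an operator is \emph{negligible} if its kernel is
$\cO(h^\infty)$ in $C^\infty$. The class $\Psi^c(M)$ consists of the above sums
plus negligible operators. The wave front set $WF_h(Q)$ of $Q\in\Psi^c(M)$ is the
compact set outside which its full symbol is $\cO(h^\infty)$. Elements of
$\Psi^c(M)$ are uniformly bounded on $L^2$, and their Hilbert--Schmidt norms are
$\cO(h^{-d/2})$. An element whose principal symbol vanishes lies in
$h\Psi^c(M)$. Transposition reverses the sign of $\xi$ in the principal symbol.
Under composition, principal symbols multiply and wave front sets intersect. The
same rules apply to the product of an element of $\Psi^c(M\times M)$ with
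$B\otimes I$ or $I\otimes B$, where $B\in\Psi^c(M)$, and such a product lies in
$\Psi^c(M\times M)$.

\begin{Def}\label{dfio}
Let $M$ be compact of dimension $d$, let $\Omega\subset T^*M$ be open, and let
$\Lambda$ be a Lagrangian submanifold. Let $u=u(h)$ be polynomially bounded in
some Sobolev space. We say that $u\in I_h^r(M,\Lambda)$ microlocally in $\Omega$
if
\[
A_0\cdots A_Nu=\cO_{L^2}\big(h^{N-r-\frac d4}\big)
\]
for all $N\geq0$ and all $A_0,\dots,A_N\in\Psi^c(M)$ such that
$WF_h(A_N)\subset\Omega$ and the principal symbols of $A_0,\dots,A_{N-1}$ vanish
on $\Lambda$. We omit $\Omega$ when it is all of $T^*M$. An operator belongs to
$\mathcal I_h^r$ if its kernel belongs to $I_h^r$.
\end{Def}

\end{document}
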